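\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\up[1]{{\uparrow}_{#1}}
\newcommand\down[1]{{\downarrow}_{#1}}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\Max{Max}
\DeclareMathOperator\Min{Min}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Permutahedral subdivisions and \\ skeleta of generalized permutahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which faces of a generalized permutahedron decide whether a regular subdivision is permutahedral.
If any two adjacent edges lie in a face of dimension at most $k$, then the $(k+1)$-skeleton decides, and this bound is optimal for every $k\geq 2$.
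For nestohedra the $2$-skeleton is enough.
For irreducible Coxeter permutahedra of rank at least three outside type $A$, no proper skeleton is enough.
\end{abstract}

\maketitle

\section{Introduction}

A polytope in $\RR^n$ is a \emph{generalized permutahedron} if each of its edges has the direction of a root $e_i-e_j$ \cite{Postnikov}.
Equivalently, it is the base polytope of a submodular function \cite{Fujishige}.
A height function on the vertices of such a polytope is \emph{permutahedral} if the cells of the induced regular subdivision are generalized permutahedra, too.
On matroid polytopes these functions are the valuated matroids \cite{DW,Speyer}, and on flag matroid polytopes they come from valuated flag matroids \cite{BEZ}.

Sometimes this property can be read off from faces of small dimension.
For matroid polytopes the $3$-skeleton is enough, by the $3$-term Pl\"ucker relations \cite{Speyer,OPS}.
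Joswig, Loho, Luber and Olarte proved that the $2$-skeleton is enough for the regular permutahedron $\Pi_n$ \cite[\S4]{JLLO}, and they asked how this extends to arbitrary generalized permutahedra \cite[\S7]{JLLO}.
Later, Boretsky, Eur and Williams \cite{BEW} treated flags of consecutive ranks, with a focus on positivity.
Cheung, Chin, Liu and Vinzant \cite{CCLV} showed that valuated $\Delta$-matroids on the cube are recognized on the $4$-skeleton.
Closest to our work, Gross, K\"uhn and Luber \cite{GKL} gave a local criterion for a subdivision of any polytope to have no new edges, and they applied it to minuscule Coxeter matroids.
Faces spanned by two adjacent edges occur there as ``distance-$2$-witnesses''.
A permutahedral subdivision, however, may have new edges, even in the interior.

We answer the question from \cite{JLLO}.
By our first main result (Theorem~\ref{thm:main}), a height function on any generalized permutahedron is permutahedral once it is so on each face $F$ in which two adjacent edges span $F$ or a facet of $F$.
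Hence, if adjacent edges only span faces of dimension at most $k$, the $(k+1)$-skeleton suffices.
This is optimal for every $k\geq 2$.
In particular, the $3$-skeleton suffices for all simple generalized permutahedra, while no fixed dimension works in general.
Corollary~\ref{cor:cycles} adds a description by explicit inequalities.
The proof in \cite{JLLO} splits a height function into valuated matroids.
That is not available here, and we analyze the edges of a minimal counterexample instead.

The other two results concern the reach of the original $2$-skeleton criterion.
It holds for all nestohedra, with arbitrary edge lengths (Theorem~\ref{thm:nesto}), and this contains the theorem for $\Pi_n$.
For the permutahedron of a finite reflection group it holds if and only if every irreducible component has type $A$ or rank two (Theorem~\ref{thm:coxeter}).

\section{The geometry of generalized permutahedra}

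Let $P\subset\RR^n$ be a generalized permutahedron.
For $S\subseteq[n]$ we put $e_S=\sum_{i\in S}e_i$, $y(S)=\langle e_S,y\rangle$ and $z(S)=\max_{y\in P}y(S)$.
The set $S$ is \emph{tight} for $y\in P$ if $y(S)=z(S)$, and these points form the face $P_S$.
The set $[n]$ is always tight.
We abbreviate $S\cup\{i\}$ as $Si$, and we omit braces in indices.
The next statement collects standard facts; see \cite[\S\S3.2--3.3]{Fujishige} and \cite[\S3]{PRW}.

\begin{proposition}\label{prop:facts}
There is a partition of $[n]$ into $n-\dim P$ blocks such that $P$ is a product of generalized permutahedra, one for each block.
For each ordering of $[n]$ there is a unique vertex, the \emph{greedy vertex}, for which all initial segments are tight.
If $\dim P=n-1$ and $y$ is a vertex, then
\begin{enumerate}
\item the faces $P_S$ with $\emptyset\neq S\neq[n]$ are proper, and all facets are among them;
\item the tight sets for $y$ are the upper sets of a partial order $>_y$ on $[n]$;
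\item for $i\neq j$ we have $i>_y j$ if and only if $y+\epsilon(e_j-e_i)\in P$ for some $\epsilon>0$, and this is the direction of an edge at $y$ if and only if $i$ covers $j$;
\item the element $i$ is maximal (minimal) for $>_y$ if and only if $y$ maximizes (minimizes) the $i$th coordinate on $P$.
\end{enumerate}
\end{proposition}

We write $\Max(y)$ and $\Min(y)$ for the sets of maximal and minimal elements.
Further, $\up{y}i=\{k\mid k\geq_y i\}$ and $\down{y}i=\{k\mid k\leq_y i\}$.
Passing from $P$ to $-P$ reverses all these orders, and we refer to this as \emph{duality}.

\begin{lemma}\label{lem:agree}
Let $\dim P=n-1$, and let $S$ be tight for the vertex $y$.
If a vertex $y'$ agrees with $y$ on $S$ (outside $S$), then $S$ is tight for $y'$, and the orders $>_y$ and $>_{y'}$ agree on $S$ (outside $S$).
\end{lemma}
\begin{proof}
The two vertices have the same tight subsets (supersets) of $S$.
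\end{proof}

Two edges are \emph{adjacent} if they share exactly one vertex, and they \emph{span} the smallest face which contains both.
For $\dim P\geq2$ we let $\kappa(P)$ be the largest dimension of a face spanned by two adjacent edges.
This number only depends on the face lattice, and $\kappa(P)=2$ if $P$ is simple.

\section{Critical height functions}

\subsection{Minimal counterexamples}
Let $w$ be a real function on the vertices of $P$.
Given $x\in\RR^n$, the \emph{value} of a vertex $y$ is $\langle x,y\rangle-w(y)$.
The vertices of largest value, the \emph{maximizers}, are the vertices of the cell \emph{exposed} by $x$, and these cells form the regular subdivision induced by $w$.
An edge of the subdivision is \emph{bad} if it is not parallel to a root.
So $w$ is permutahedral if and only if there is no bad edge.
We call $w$ \emph{critical} if it is permutahedral on every proper face of $P$, but not on $P$.
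Any function which is not permutahedral is critical on some face.

\begin{example}\label{ex:prism}
For $n\geq4$ let $Q=\conv\{e_a-e_b\mid 2\leq a,b\leq n,\ a\neq b\}$, and consider the prism $P=Q+[0,e_1-e_2]$.
Its vertices are the points $y=p+y_1(e_1-e_2)$, where $p$ is a vertex of $Q$ and $y_1\in\{0,1\}$.
Note that $p_2=y_1+y_2$.
We claim that $w(y)=-y_1p_2$ is critical.

This function is affine on the two copies of $Q$.
Any other facet is the prism over a facet $\conv\{e_a-e_b\mid a\in S,\ b\notin S\}$ of $Q$.
There we have $w=\max(0,y_2)-p_2$ if $2\in S$, and $w=\max(0,-y_2-1)$ otherwise.
The coordinate $y_2$ changes by at most one along an edge of $P$, so $w$ splits that facet along a hyperplane on which $y_2$ is constant.
Each new edge is the intersection of a $2$-face with this hyperplane, and so it is parallel to a root.

On the other hand, $x=-\tfrac12(e_1+e_2)$ yields the values $p_2(y_1-\tfrac12)$.
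The maximizers are the points $e_1-e_b$ and $e_a-e_2$ with $a,b\geq3$.
Some edge of the exposed cell joins these two families.
It has direction $e_1+e_2-e_a-e_b$, and so it is bad.
\end{example}

\begin{lemma}\label{lem:product}
If $\dim P\geq3$ and $P$ admits a critical function, then only one of the factors in Proposition~\ref{prop:facts} has positive dimension.
\end{lemma}
\begin{proof}
Let $P=P'\times P''$, with both factors of positive dimension, and let $w$ be permutahedral on all proper faces.
The product of an edge of $P'$ and an edge of $P''$ is a proper face whose diagonals are not parallel to roots.
Hence $w$ is affine on all these rectangles, which implies $w(y',y'')=w'(y')+w''(y'')$.
So the subdivision is the product of the subdivisions of two proper faces, and it is permutahedral.
\end{proof}

Constant coordinates may be deleted.
Therefore, \emph{in the rest of this section we assume that $\dim P=n-1\geq3$ and that $w$ is critical.}
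No proper face contains both ends of a bad edge.

\subsection{Maximizers on faces}
We call $x$ \emph{generic} if any two distinct vertices whose difference is parallel to a root have distinct values.
In that case every proper face has a unique maximizer.
For $\emptyset\neq S\neq[n]$ the maximizer on $P_S$ is denoted by $y^S$.
The first claim below is a form of the gross substitutes property of M-convex functions; cf.\ \cite[Chapter~6]{Murota}.

\begin{lemma}\label{lem:monotone}
Let $x$ be generic, and let $y$ be the maximizer on a proper face $F$.
Let $y'$ be the maximizer on that face of $F$ where $\langle e_S,\cdot\rangle$ is largest.
Then $y'\geq y$ on $S$, and $y'\leq y$ outside $S$.
Consequently, for $\emptyset\neq S\subseteq T\neq[n]$ we have
\begin{equation}\label{eq:monotone}
y^S\geq y^T \text{ on $S$ and outside $T$,}\qquad y^S\leq y^T \text{ on } T\setminus S\,.
\end{equation}
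\end{lemma}
\begin{proof}
For large $t$ the vertex $y'$ is the maximizer on $F$ for $x+te_S$.
After a small perturbation of $x$, the points between $x$ and $x+te_S$ expose a path from $y$ to $y'$ in the subdivision of $F$, along which $\langle e_S,\cdot\rangle$ increases strictly.
Each step is a positive multiple of a root $e_i-e_j$ with $i\in S$ and $j\notin S$.
This shows the first claim.
For \eqref{eq:monotone} we compare both $y^S$ and $y^T$ with the maximizer on $P_S\cap P_T$.
That vertex is at least $y^S$ on $S$, with the same sum there, so it agrees with $y^S$ on $S$.
Likewise, it agrees with $y^T$ outside $T$.
Now all three inequalities follow from the first claim.
\end{proof}

\subsection{The sides of a bad edge}
Let $[u,v]$ be a bad edge.
The points which expose it form an open subset of a hyperplane with normal vector $u-v$, so we can pick a generic one.
Then $y^S=u$ for each non-empty proper set $S$ which is tight for $u$, and similarly for $v$.
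We set
\[
I=\{k\mid u_k>v_k\}\,,\qquad K=\{k\mid u_k<v_k\}\,,\qquad X=\{k\mid u_k=v_k\}\,,
\]
and we call $I$ and $K$ the \emph{sides} of the edge.
Whatever we say about $I$ also applies to $K$, with $u$ and $v$ exchanged.

\begin{lemma}\label{lem:sides}
We have $\Max(u)\cup\Min(v)\subseteq I$ and $|I|\leq2$.
Moreover, let $I=\{i,j\}$ have two elements.
If $j\in\Min(v)$, then $i>_u k$ for all $k\notin I$.
If $j\in\Max(u)$, then $i<_v k$ for all $k\notin I$.
\end{lemma}
\begin{proof}
The inclusion holds since $u$ and $v$ share no proper face.
Pick $j\in\Min(v)$, and let $i\in I\setminus\{j\}$ and $k\notin\{i,j\}$.
If $S=\up{u}k$ did not contain $i$, then \eqref{eq:monotone} would give
\[
u_i=y^S_i\leq y^{k}_i\leq y^{[n]\setminus j}_i=v_i\,.
\]
Hence $i>_u k$.
Two distinct elements of $I\setminus\{j\}$ would thus be above each other, and so $|I|\leq2$.
The last claim follows by duality.
\end{proof}

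In particular, no element of $X$ is maximal or minimal for $u$ or $v$.
For a matroid polytope this forces $X=\emptyset$ and $n\leq4$, which recovers the known $3$-skeleton criterion.

The side $I$ is \emph{rigid} if $\Max(u)\cap\Min(v)\neq\emptyset$, and it is \emph{loose} otherwise.
This only depends on the coordinates of $u$ and $v$ in $I$.
A loose side consists of the unique maximal element for $u$ and the unique minimal element for $v$.
A rigid side can be written as $I=\{i\}$, or as $I=\{i,j\}$ with $j\in\Max(u)\cap\Min(v)$.
In both cases Lemma~\ref{lem:sides} gives
\begin{equation}\label{eq:rigid}
i>_u k\quad\text{and}\quad i<_v k\qquad\text{for all } k\notin I\,.
\end{equation}
So a rigid side $I$ is an upper set for $u$ and a lower set for $v$.

If both sides are loose, we call the edge itself \emph{loose}, and we write
\[
\Max(u)=\{a\}\,,\quad \Min(u)=\{b\}\,,\quad \Max(v)=\{c\}\,,\quad \Min(v)=\{d\}\,.
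\]
Then $I=\{a,d\}$ and $K=\{b,c\}$.

\begin{lemma}\label{lem:corner}
For a loose edge there are $s,t>0$ such that $q=v+s(e_a-e_b)=u+t(e_c-e_d)$ is a vertex of $P$.
In particular, $b>_v a$ and $d>_u c$.
\end{lemma}
\begin{proof}
Let $q\in\RR^n$ agree with $u$ on $Xab$ and with $v$ on $Xcd$.
By \eqref{eq:monotone} we have $y^{ac}\leq\min(u,v)=q$ outside $\{a,c\}$.
Since $q_a=z(a)$ and $q_c=z(c)$, it follows that $y^{ac}\leq q$.
Dually, $y^{[n]\setminus bd}\geq q$.
These two vertices have the same coordinate sum, so both equal $q$.
\end{proof}

\subsection{Moving a bad edge}
An element $m\in X$ is \emph{free} if no element lies above $m$ in both $>_u$ and $>_v$.
Such an element leads to a new bad edge.

\begin{lemma}\label{lem:move}
Let $m\in X$ be free.
Possibly after exchanging $u$ and $v$, the set $\Min(u)$ has a single element $b$, and there is a bad edge $[u,y]$ with $\{k\mid y_k>u_k\}=\{m,b\}$ such that one of the following holds:
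\begin{enumerate}
\item the side $\{m,b\}$ is loose, the other side is $I$, and $y=v+t(e_m-e_k)$ for some $k\in K$ and $t>0$;
\item the side $\{m,b\}$ is rigid, $K=\{b\}$, and $m<_u k$ for all $k\notin\{m,b\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be a sufficiently general point which exposes $[u,v]$.
By \eqref{eq:monotone} we have $y^m\geq u$ outside $\up{u}m$ and $y^m\geq v$ outside $\up{v}m$.
As $m$ is free, we get
\begin{equation}\label{eq:above-min}
y^m\geq\min(u,v)\,.
\end{equation}
Looking at a coordinate in $\Min(y^m)$ shows that $y^m$ shares a proper face with $u$ or with $v$.

Now increase $x_m$.
This does not change $y^m$, and $u$ and $v$ keep equal values.
Since $u_m<z(m)$, other vertices eventually catch up.
By the choice of $x$, the cell $C$ exposed at that moment is a polygon.
All its vertices except $u$ and $v$ have $m$th coordinate larger than $u_m$.

Consider the two edges of $C$ next to $[u,v]$.
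Suppose that they leave $u$ and $v$ in root directions, say $e_m-e_k$ and $e_m-e_l$.
Then $k>_u m$ and $l>_v m$, so $k\neq l$.
Both $e_k-e_l$ and $u-v$ are parallel to $C$ and have vanishing $m$th coordinate.
So they are parallel to each other, which is impossible.
We may thus assume that the edge $[u,y]$ of $C$ with $y\neq v$ is bad.
Its side $\{k\mid y_k>u_k\}$ contains $m$ and $\Min(u)$.
By Lemma~\ref{lem:sides} it equals $\{m,b\}$, where $\Min(u)=\{b\}$.

If this side is rigid, then $b\in\Max(y)$, and Lemma~\ref{lem:sides} gives $m<_u k$ for all $k\notin\{m,b\}$.
By the same lemma any $k\in K\setminus\{b\}$ satisfies $k>_v m$.
As $m$ is free, $K=\{b\}$, and we are in case (2).

If the side is loose, then $m\in\Max(y)$, and so $y=y^m$.
This vertex shares no proper face with $u$, so it shares one with $v$.
That face meets $C$ in the edge $[v,y]$, which therefore is not bad.
Hence $y=v+t(e_m-e_k)$ with $t>0$, and \eqref{eq:above-min} yields $u_k\leq y_k<v_k$.
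This is case (1).
\end{proof}

For a loose edge only case (1) can occur, and the new edge is loose again.
It arises in one of two ways: $u$ moves in direction $e_m-e_a$, or $v$ moves in direction $e_m-e_c$.
We say that $m$ \emph{replaces} $a$ or $c$, respectively.
The other three of the elements $a,b,c,d$ keep their roles.
Dually, if no element lies below $m\in X$ in both orders, then $m$ replaces $b$ or $d$.
That is, $u$ moves in direction $e_b-e_m$, or $v$ moves in direction $e_d-e_m$.

\section{Recognizing permutahedral subdivisions}

We now move a bad edge until it reveals two adjacent edges of $P$ which span a large face.
There are two cases.

\begin{proposition}\label{prop:loose}
Let $\dim P=n-1\geq3$, and let $w$ be critical.
If there is a loose edge, then two adjacent edges span $P$.
\end{proposition}
\begin{proof}
For a loose edge $[u,v]$ we consider the following subsets of $X$:
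\[
L=\{k\mid k<_v b,\ k<_u d\}\,,\quad J=\{k\mid b>_v k>_v a\}\,,\quad J'=\{k\mid d>_u k>_u c\}\,.
\]
Exchanging $u$ and $v$ fixes $L$ and exchanges $J$ with $J'$.

First pick a loose edge which maximizes $|\up{v}b|+|\up{u}d|$.
Suppose that $L$ is not empty.
Then it has an element $m$ such that no element lies below $m$ in both orders.
By symmetry we may assume that $m$ replaces $b$.
This move fixes $v$, and $\up{v}m\supsetneq\up{v}b$.
The vertex $u$ only changes in the coordinates $b$ and $m$, which are not in $\up{u}d$.
By Lemma~\ref{lem:agree} that set stays the same.
This contradicts our choice, and so $L=\emptyset$.

Next, among the loose edges with $L=\emptyset$, pick one which minimizes $|J|+|J'|$.
Suppose that $J\neq\emptyset$.
The set $M=\{k\mid k>_v a,\ k\not\leq_u d\}$ contains $J$, and it is contained in $X$ because $b,c<_u d$.
An element which lies above some element of $M$ in both orders belongs to $M$.
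So there is a free element $m\in M$.
It cannot replace $c$, since Lemma~\ref{lem:corner} for the new edge would give $d>_u m$.
Hence it replaces $a$, and the same lemma gives $b>_v m>_v a$.
Thus $J$ becomes strictly smaller.
The vertex $u$ only changes within the tight set $\up{u}m$, which is disjoint from $\down{u}d$.
By Lemma~\ref{lem:agree} the set $\down{u}d$ and its order stay the same, and so do $L$ and $J'$.
This is a contradiction.

We conclude that $J=\emptyset$ and, by symmetry, $J'=\emptyset$.
So the vertex $q$ from Lemma~\ref{lem:corner} is joined to both $u$ and $v$ by edges of $P$.
No proper face contains these two edges.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\dim P=n-1\geq4$, and let $w$ be critical.
If there is no loose edge, then two adjacent edges span $P$ or a facet of $P$.
\end{proposition}
\begin{proof}
Pick a bad edge $[u,v]$ with a rigid side $I$ such that $|I|$ is as large as possible.
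We use $i$ and $j$ as in \eqref{eq:rigid}, and we put $R=[n]\setminus I$.
If $|I|=1$, then $K$ has two elements and so it is loose.
Since $n\geq5$, the set $X$ is non-empty for every bad edge.

\emph{Step 1.}
We change $v$ outside $I$ to achieve that $K$ is loose, and that the element $c$ of $\Max(v)$ is maximal in $R$ with respect to $>_u$.
Suppose that this does not hold yet.
Then some maximal element $m$ of $(R,>_u)$ lies in $X$.
Indeed, if $K$ is rigid, then it is a lower set for $u$.
If $K=\{b,c\}$ is loose, then $b<_u c$, and $c$ is not maximal by assumption.
As $R$ is an upper set for $v$, the element $m$ is free, and Lemma~\ref{lem:move} applies.

Assume that $u$ and $v$ get exchanged in that lemma.
Case (2) contradicts the maximality of $|I|$.
In case (1) with $|I|=1$ the new edge would be loose.
In case (1) with $|I|=2$ the new loose side would be $\{m,j\}$, and $u$ would move in direction $e_m-e_i$.
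But then $j$ remains maximal, and that side is rigid.
So there is no exchange.
Now case (2) would mean $R=\{m,b\}$ and $n\leq4$.
We are left with case (1), and the new edge has the desired property, with $c=m$.

\emph{Step 2.}
Write $K=\{b,c\}$.
By the dual of Step~1, applied to the pair $(-v,-u)$, we can further achieve that $b$ is minimal in $R$ with respect to $>_v$.
This changes $u$ only outside $Ic$.
Altogether, $Ic$ is tight for $u$, and $Xc=R\setminus\{b\}$ is tight for $v$.

\emph{Step 3.}
List $X$ such that $u$ is the greedy vertex of $(j,i,c,X,b)$, where $j$ is omitted if $|I|=1$.
Let $r$ be the greedy vertex of $(c,j,i,X,b)$.
It agrees with $u$ on $Xb$ and with $v$ on $Xc$.
So both $Ic$ and $Xc$ are tight for $r$, and in $>_r$ no element of $I$ is comparable with an element of $X$.
The latter are neither maximal nor minimal, so they all lie between $c$ and $b$.
Since $r(I)<u(I)$ and $r(R)<v(R)$, neither $I$ nor $R$ is an upper set for $r$.
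Hence some element of $I$ lies below $c$, and some element of $I$ lies above $b$.

It suffices to find a vertex and an element $l\in I$ such that, in the order of that vertex,
\begin{equation}\label{eq:short}
\text{$c$ covers $l$,\quad $l$ covers $b$,\quad and $c>k>b$ for all $k\in X$.}
\end{equation}
Indeed, if $P_S$ contains the edges given by these two covers, then $S$ contains all or none of $Rl$.
So those edges span a face of dimension at least $|R|\geq n-2$.
For $|I|=1$ the vertex $r$ satisfies \eqref{eq:short}.
From now on let $I=\{i,j\}$.

Suppose that $i>_r b$, and let $q$ be the greedy vertex of $(j,c,i,X,b)$.
By Lemma~\ref{lem:agree} the orders $>_q$ and $>_r$ agree outside $\{c,j\}$.
So, in $>_q$, the element $i$ covers $b$ and is incomparable with $X$, and $X$ lies above $b$.
In particular, $q\neq u$ by \eqref{eq:rigid}.
The vertices $q$ and $u$ agree outside $\{c,i\}$, and $q(I)\leq u(I)$.
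Hence $u-q$ is a positive multiple of $e_i-e_c$, and $c>_q i$.
This is a cover, as $j$ is maximal.
If some $k\in X$ were not below $c$, then $\up{q}k$ would avoid $c$ and $i$.
That set would be tight for $u$, contradicting \eqref{eq:rigid}.
So $q$ satisfies \eqref{eq:short} with $l=i$.

Finally, suppose that $i\not>_r b$.
Then $i$ is minimal for $r$, and $j$ covers $b$.
Moreover, $j>_r i$.
Otherwise $Xci$ would be tight for $r$, and thus for $v$, as $v\geq r$ on this set; but $b>_v i$ by \eqref{eq:rigid}.
If $c>_r j$, then $r$ satisfies \eqref{eq:short} with $l=j$.
If not, then $c$ covers $i$.
Because of $j>_r i$ and $c>_r b$, an upper set which separates neither $c$ from $i$ nor $j$ from $b$ is empty or equals $[n]$.
So the edges given by these two covers span $P$.
\end{proof}

We arrive at our first main result.

\begin{theorem}\label{thm:main}
Let $P$ be any generalized permutahedron of dimension at least two, and let $w$ be a height function on its vertices.
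Then the following are equivalent:
\begin{enumerate}
\item The function $w$ is permutahedral.
\item It is permutahedral on every face of dimension at most $\kappa(P)+1$.
\item It is permutahedral on every face $F$ such that two adjacent edges span $F$ or a facet of $F$.
\end{enumerate}
In particular, if $P$ is simple, then it suffices to check the $3$-skeleton.
For every $k\geq2$ there is a generalized permutahedron with $\kappa(P)=k$ for which the $k$-skeleton does not suffice.
\end{theorem}
\begin{proof}
Clearly, (1) implies (2), and (2) implies (3).
If (1) fails, then $w$ is critical on some face $F$ of dimension at least two.
We claim that $F$ is one of the faces in (3).
For $\dim F\leq3$ this holds because two adjacent edges span a face of dimension at least two.
For $\dim F\geq4$ it follows from Lemma~\ref{lem:product} and Propositions~\ref{prop:loose} and~\ref{prop:rigid}.

For the last claim take the prism $P$ from Example~\ref{ex:prism} with $n=k+2$.
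It has dimension $k+1$ and carries a critical function, so the $k$-skeleton does not suffice.
By the first part, $\kappa(P)\geq k$.
Two adjacent edges span a parallelogram or lie in a copy of $Q$, and so $\kappa(P)=k$.
\end{proof}

We also obtain explicit inequalities, valid for every $P$.
For a vertex $y$ and $i\neq j$ we define the \emph{slope} $\sigma_y(i,j)=(w(y')-w(y))/t$ if $y'=y+t(e_i-e_j)$ is a vertex for some $t>0$, and $\sigma_y(i,j)=\infty$ otherwise.
The result resembles the local exchange theorem for M-convex functions \cite[Chapter~6]{Murota}.
The latter needs heights at all lattice points, while here they are given at the vertices only.

\begin{corollary}\label{cor:cycles}
The function $w$ is permutahedral if and only if the following holds.
Whenever $u$ and $v$ are distinct vertices such that $u-v$ is not parallel to a root and has at most two positive and at most two negative entries, there is a cycle $i_1,\dots,i_\ell,i_{\ell+1}=i_1$ in $[n]$, with $\ell\geq2$, such that
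\[
\sum_{r=1}^{\ell}\min\bigl(\sigma_u(i_r,i_{r+1}),\,\sigma_v(i_r,i_{r+1})\bigr)\leq0\,.
\]
\end{corollary}
\begin{proof}
By linear programming duality there is no such cycle if and only if some $x$ satisfies $x_i-x_j<\min(\sigma_u(i,j),\sigma_v(i,j))$ for all $i\neq j$.
If $w$ is permutahedral, such an $x$ gives both $u$ and $v$ a larger value than all their neighbors in the subdivision.
Then each of them is the unique maximizer, which is absurd.
If $w$ is not permutahedral, it is critical on some face.
A bad edge $[u,v]$ in that face has the stated shape: this is clear for a $2$-face, and otherwise it follows from Lemma~\ref{lem:sides}.
Any $x$ which exposes $[u,v]$ solves the system.
\end{proof}

\section{Nestohedra}

For $n=4$ the polytope in Example~\ref{ex:prism} is a hexagonal prism.
So being simple does not imply the $2$-skeleton criterion.
We call $P$ \emph{rooted} if, after deleting constant coordinates, it is simple of dimension $n-1$ and every vertex has a unique maximal element.
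Equivalently, the Hasse diagrams of all orders $>_y$ are rooted trees.
This only depends on the normal fan.
The nestohedra of connected building sets are rooted \cite[\S7]{Postnikov}; examples are $\Pi_n$ and the graph associahedra of connected graphs.
If a face of a rooted polytope has exactly one factor of positive dimension, then it is rooted, because its Hasse diagrams are subtrees.

In this section $n\leq4$, the function $w$ is permutahedral on all $2$-faces, and $x$ is fixed.
We write greedy vertices as words.
The greedy vertices of $(S,i,j,\dots)$ and $(S,j,i,\dots)$ differ by $t(e_i-e_j)$ for some $t\geq0$.
If $t>0$, we define the \emph{rate} $\delta_S(i,j)$ as the value of the first vertex minus the value of the second, divided by $t$.
Since $w$ is affine on rectangles, this does not depend on how $S$ and the remaining elements are ordered.
We abbreviate $\delta=\delta_\emptyset$ and $\rho_i(k,j)=\delta_i(k,j)-\delta(k,j)$.
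On a rooted polytope all rates $\delta(i,j)$ are defined.

\begin{lemma}\label{lem:polygon}
Let $w$ be permutahedral on a rooted polygon with coordinates $i,j,k$.
Then $\delta(i,j)+\delta(j,k)=\delta(i,k)$.
The subdivision has a diagonal parallel to $e_i-e_j$ if and only if $\rho_i(k,j)$ is defined and positive.
In that case this \emph{$ij$-diagonal} joins $ikj$ and $jki$, the value changes along it at rate $\delta(i,j)$, and $\rho_j(k,i)$ is defined and equals $\rho_i(k,j)$.
Moreover, $\rho_k(i,j)=0$ if it is defined.
\end{lemma}
\begin{proof}
At one end of an $ij$-diagonal we have $i>j$, and this is not a cover.
So the orders at its ends are the chains $i>k>j$ and $j>k>i$.
The greedy vertices come in the cyclic order $ijk,jik,jki,kji,kij,ikj$.
Hence any two diagonals in root directions cross, and the subdivision has at most one diagonal.
If there is none, then the value is an affine function, and all $\rho$ vanish.
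If there is an $ij$-diagonal, on the line $y_k=\gamma$, then the value is an affine function minus $\epsilon\max(0,\gamma-y_k)$ for some $\epsilon>0$.
The last term is constant on all edges of the polygon, except those from $ijk$ to $ikj$ and from $jik$ to $jki$.
So $\rho_i(k,j)=\rho_j(k,i)=\epsilon$, and all claims follow.
\end{proof}

Here is our second main result.

\begin{theorem}\label{thm:nesto}
A height function on a rooted generalized permutahedron, or on a product of such, is permutahedral if and only if it is permutahedral on the $2$-skeleton.
This applies to every polytope with the normal fan of a nestohedron.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:product} it is enough to exclude a critical function on a rooted $3$-polytope $P\subset\RR^4$.
Let $x$ be a generic point which exposes a bad edge $[u,v]$.
The four faces $P_{ijk}$ are rooted polygons.
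By Lemma~\ref{lem:polygon} there is $\xi\in\RR^4$ with $\delta(i,j)=\xi_i-\xi_j$, and its entries are distinct.
Let $\xi_a$ be the largest one.
The maximal elements for $u$ and $v$ differ, so we may assume $\Max(v)=\{b\}$ with $b\neq a$.

If $\Min(v)$ contained some $l\neq a$, then Lemma~\ref{lem:monotone} with $F=P_{[4]\setminus l}$ and $S=\{a,b\}$ would give $\delta(b,a)>0$.
So $\Min(v)=\{a\}$, and $>_v$ is a chain $b>m>p>a$.
In particular, $P_b$ is a rooted polygon, and $\delta_{bm}(p,a)>0$.
Lemma~\ref{lem:monotone} with $F=P_b$ and $S=\{a,b,m\}$ gives $\delta_b(m,a)>0>\delta(m,a)$.
Thus $P_{abm}$ has an $ab$-diagonal, and $\rho_a(m,b)=\rho_b(m,a)>0$.

Suppose first that $P_m$ is a polygon.
The diagonal just found yields $\delta_m(a,b)=\xi_a-\xi_b>0$.
Lemma~\ref{lem:monotone} with $F=P_{bmp}$ and $S=\{m\}$ gives $\delta_m(b,p)>0$.
Hence $\delta_m(p,a)<0<\delta_{bm}(p,a)$, and $P_m$ has an $ab$-diagonal, too.
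Along each step of the path
\[
v=bmpa\,,\quad mbpa\,,\quad mapb\,,\quad ampb=:v^*
\]
the value changes as $\langle\xi,\cdot\rangle$ does.
The two diagonals show $v^*_m=v_m$ and $v^*_p=v_p$.
So $v^*-v$ is a positive multiple of $e_a-e_b$, and $v^*$ has a larger value than $v$.
This is a contradiction.

Otherwise $P_m$ is the edge from $mbpa$ to $mbap$, on which $y_b$ is constant.
Then $\delta_m(p,a)=\delta_{bm}(p,a)>0>\delta(p,a)$.
So $P_{amp}$ has an $am$-diagonal, and $\rho_a(p,m)>0$.
As $\rho_a(m,b)$ is defined as well, $P_a$ is a rooted polygon.
Lemma~\ref{lem:polygon} for $P_a$ gives
\[
\rho_a(p,b)=\rho_a(p,m)+\rho_a(m,b)>\rho_a(m,b)>0\,.
\]
Thus $P_{abp}$ has an $ab$-diagonal, and $\rho_b(p,a)=\rho_a(p,b)>\rho_b(m,a)$.
Lemma~\ref{lem:polygon} for $P_b$ turns this into $\rho_b(p,m)>0$.
Hence $P_{bmp}$ has a $bm$-diagonal, and $\rho_m(p,b)$ is defined.
But then $y_b$ is not constant on $P_m$, again a contradiction.
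\end{proof}

\section{Other reflection groups}

Let $W$ be a finite reflection group; we refer to \cite{Humphreys} for the background.
For any point $\lambda$ in the open fundamental chamber, $\Pi_W=\conv(W\lambda)$ is a \emph{$W$-permutahedron}.
In this section a height function is permutahedral if all edges of its subdivision are parallel to roots of $W$.
That is, the cells are Coxeter matroid polytopes \cite{BGW}.
The subdivisions into such cells do not depend on $\lambda$ \cite{BDS}.

\begin{theorem}\label{thm:coxeter}
If $W$ is irreducible of rank at least three and not of type $A$, then $\Pi_W$ admits a critical height function.
Consequently, for arbitrary $W$, permutahedral functions on $\Pi_W$ are recognized on the $2$-skeleton if and only if each irreducible component of $W$ has type $A$ or rank two.
\end{theorem}
\begin{proof}
There is a dominant root $\theta$ which is fixed by all simple reflections but one, say $s$.
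For a Weyl group take the highest root, and inspect the extended Dynkin diagram.
For $H_3$ and $H_4$ take the dominant root: its stabilizer is generated by simple reflections and contains $-s_\theta$, which fixes only a line.
Since $W$ is irreducible, every simple root occurs in $\theta$ with a positive coefficient.
Let $W'$ be the stabilizer of $\theta$, and let $F=\conv(W'\lambda)$ be the facet which maximizes $\langle\theta,\cdot\rangle$.
We put $f(y)=-|\langle\theta,y\rangle|$, and we let $g$ be the indicator function of $F$.
Our claim is that $w=f+\epsilon g$ is critical for small $\epsilon>0$.

First, $f$ is permutahedral.
For this height function the value of $y$ is the larger of the two numbers $\langle x\pm\theta,y\rangle$.
For $x_0\perp\theta$ the function $t\mapsto\max_{y\in\Pi_W}\langle x_0+t\theta,y\rangle$ is even and convex.
It increases strictly with $|t|$, as no vertex is orthogonal to $\theta$.
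So any $x\not\perp\theta$ exposes a face of $\Pi_W$.
Any $x\perp\theta$ exposes $\conv(G\cup s_\theta G)$, where $G$ is the face which maximizes $\langle x+\theta,\cdot\rangle$.
Hence all new edges are parallel to $\theta$.

Second, $g$ is permutahedral.
The edges which leave $F$ end in the orbit $W's\lambda$, which lies in a hyperplane $H$ orthogonal to $\theta$.
Every other vertex outside $F$ is joined to $F$ by a path which increases in direction $\theta$, so it lies strictly below $H$.
Thus $g$ splits $\Pi_W$ along $H$.
The new edges are edges of the orbit polytope $\conv(W's\lambda)$, and these are parallel to roots.

Now let $G$ be a proper face.
If $G$ misses $F$, then $w=f$ on $G$.
Otherwise, up to the action of $W'$, we have $G=\conv(U\lambda)$ for a proper standard parabolic subgroup $U$.
The elements of $U$ do not change the coefficient of a simple root which does not belong to $U$.
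So they map $\theta$ to positive roots, and $\langle\theta,\cdot\rangle$ is positive on $G$.
Hence $f$ is linear on $G$, and there $w$ induces the same subdivision as $g$.
In both cases $w$ is permutahedral on $G$.

The normal cone of the edge $[\lambda,s\lambda]$ is generated by fundamental weights, which have positive inner product with $\theta$.
So the trapezoid with vertices $\lambda,s\lambda,s_\theta s\lambda,s_\theta\lambda$ is a cell for $f$.
Among these only $\lambda$ lies in $F$.
For small $\epsilon$ the diagonal $[s\lambda,s_\theta\lambda]$ is therefore an edge for $w$.
If it were parallel to a root $\alpha$, then $s_\alpha$ would exchange its ends, as they have the same norm.
This would give $s_\theta=s_\alpha s$, which is impossible by parity.
So $w$ is critical.

In general, $\Pi_W$ is the product of the permutahedra of the irreducible components.
If one of these is as above, we pull back $w$ along the projection to that factor.
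Otherwise, the proof of Lemma~\ref{lem:product} shows that a face of dimension at least three with a critical function is a permutahedron of type $A$.
This is ruled out by Theorem~\ref{thm:nesto}.
\end{proof}

\section{Concluding Remarks}

The bound in Theorem~\ref{thm:main} is optimal as a function of $\kappa(P)$.
By Theorem~\ref{thm:nesto} it is not attained by every polytope, and we do not determine the least sufficient skeleton for each individual $P$.

\begin{question}
Which generalized permutahedra admit a critical height function?
\end{question}

Our arguments compare maximizers on different faces for one and the same point $x$, so they need regularity.
The criterion in \cite{GKL} does not.

\begin{question}
Do Theorems~\ref{thm:main} and~\ref{thm:nesto} hold for non-regular subdivisions without new vertices?
\end{question}

\begin{thebibliography}{99}

\bibitem{BDS}
T.~Blanton, J.~A.~De Loera and M.~Sherman-Bennett,
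\emph{Persistent subdivisions of Coxeter permutahedra}, 2026, arXiv:2606.28680.

\bibitem{BEW}
J.~Boretsky, C.~Eur and L.~Williams,
\emph{Polyhedral and tropical geometry of flag positroids},
Algebra Number Theory \textbf{18} (2024), arXiv:2208.09131.

\bibitem{BGW}
A.~V.~Borovik, I.~M.~Gelfand and N.~White,
\emph{Coxeter matroids}, Birkh\"auser, 2003.

\bibitem{BEZ}
M.~Brandt, C.~Eur and L.~Zhang,
\emph{Tropical flag varieties}, Adv. Math. \textbf{384} (2021), 107695.

\bibitem{CCLV}
N.~Cheung, T.~Chin, G.~Liu and C.~Vinzant,
\emph{Valuated delta matroids and principal minors of Hermitian matrices}, 2025, arXiv:2507.16275.

\bibitem{DW}
A.~W.~M.~Dress and W.~Wenzel,
\emph{Valuated matroids}, Adv. Math. \textbf{93} (1992), 214--250.

\bibitem{Fujishige}
S.~Fujishige,
\emph{Submodular functions and optimization}, 2nd ed., Elsevier, 2005.

\bibitem{GKL}
A.~Gross, K.~K\"uhn and D.~Luber,
\emph{Minuscule Coxeter Dressians}, 2025, arXiv:2512.09703.

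\bibitem{Humphreys}
J.~E.~Humphreys,
\emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{JLLO}
M.~Joswig, G.~Loho, D.~Luber and J.~A.~Olarte,
\emph{Generalized permutahedra and positive flag Dressians},
Int. Math. Res. Not. IMRN (2023), arXiv:2111.13676.

\bibitem{Murota}
K.~Murota,
\emph{Discrete convex analysis}, SIAM, 2003.

\bibitem{OPS}
J.~A.~Olarte, M.~Panizzut and B.~Schr\"oter,
\emph{On local Dressians of matroids},
Algebraic and geometric combinatorics on lattice polytopes, World Scientific, 2019, 309--329.

\bibitem{Postnikov}
A.~Postnikov,
\emph{Permutohedra, associahedra, and beyond},
Int. Math. Res. Not. IMRN (2009), 1026--1106.

\bibitem{PRW}
A.~Postnikov, V.~Reiner and L.~Williams,
\emph{Faces of generalized permutohedra}, Doc. Math. \textbf{13} (2008), 207--273.

\bibitem{Speyer}
D.~E.~Speyer,
\emph{Tropical linear spaces}, SIAM J. Discrete Math. \textbf{22} (2008), 1527--1558.

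\end{thebibliography}
\end{document}
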